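\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\divt}{\operatorname{div}^{\top}}

\title{Non-existence of unit-density solutions to\\ volume-preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak solutions to volume-preserving mean curvature flow have been constructed as varifolds, which may carry more area than the boundary of the evolving set, or under an energy convergence assumption that rules out such hidden area. We prove that no construction can avoid hidden area. In the flat torus of every dimension $d\geq2$ there is a set of finite perimeter from which no unit-density Brakke flow starts, on any time interval. When $d=2$ such sets approximate every smooth set and are compatible with arbitrary obstacles. For these data, energy convergence fails for every phase field limit and for every planar flat flow, and the perimeter of every planar flat flow jumps upward infinitely often. The proof combines a sign property of the Lagrange multiplier at small scales with an avoidance principle for unit-density flows with $L^2$ forcing.
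\end{abstract}

\noindent\textbf{MSC codes.} 53E10, 35K55, 49Q20.

\section{Introduction}\label{sec:introduction}

\subsection{Settings and goals}

Throughout, $\Omega$ is the torus $(\R/\Z)^d$ with $d\geq2$, or the plane $\R^2$. Smooth sets $E(t)\subset\Omega$ move by \emph{volume-preserving mean curvature flow} when
\begin{equation}\label{eq:VPMCF}
v=h+\lambda(t)\nu\quad\text{on }\partial E(t),\qquad |E(t)|=|E(0)|.
\end{equation}
We write $v$ for the normal velocity, $h$ for the mean curvature vector and $\nu$ for the outer unit normal. The multiplier $\lambda$ is determined by the volume constraint. In the obstacle problem one is also given open sets $O_\pm$, requires $O_+\subset E(t)\subset\Omega\setminus O_-$, and imposes the motion law away from the closure of $O:=O_+\cup O_-$.

Global weak solutions were constructed in all dimensions by Takasao \cite{T23}, and in the presence of obstacles by Jang \cite{J25}. Besides the sets $E(t)$, these solutions involve integral measures
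\[
\mu_t\geq\|\nabla\chi_{E(t)}\|,
\]
and the curvature in the motion law is that of $\mu_t$. We call the difference of the two measures \emph{hidden area}. Much of the remaining existence theory assumes that the approximation produces no hidden area. It is natural to ask whether this is only a weakness of the known methods: does every set of finite perimeter have at least one evolution with $\mu_t=\|\nabla\chi_{E(t)}\|$? We show that the answer is no, even for an arbitrarily short time.

The mechanism is as follows. A thin annulus gets thinner while $\lambda<0$ and thicker while $\lambda>0$. We tune an annulus so that it has width zero during an interval on which $\lambda=0$, and reopens afterwards. A solution without hidden area must discard it. We then use infinitely many annuli, whose collapse times decrease to $0$. Discarding one of them changes the multiplier slightly, and we prove that this change always keeps the later ones from collapsing. So an annulus is discarded exactly when no earlier one has been discarded. Since there is no first annulus, this rule cannot be satisfied. The logic is that of Yablo's paradox \cite{Y93}.

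\subsection{Prior work and background}

We start with mean curvature flow without the constraint. Brakke \cite{B78} introduced varifold solutions and proved partial regularity under a unit density hypothesis. Luckhaus and Sturzenhecker \cite{LS95} obtained distributional solutions assuming that the perimeters of their approximations converge. Evans and Spruck \cite{ES95} and Ilmanen \cite{I94} proved that almost every level set evolves with unit density, using the comparison principle. Bronsard and Stoth \cite{BS96} built Allen--Cahn limits of higher multiplicity from initial data that already contain several layers. Recently, De Gennaro and Stuvard \cite{DS26} showed that for $d\leq7$ minimizing movements converge to Brakke flows, possibly with hidden area.

\medskip

Equation \eqref{eq:VPMCF} has no comparison principle. Convex solutions exist globally \cite{G86,H87}, and viscosity solutions were constructed in \cite{KK20} under a reflection condition. Mugnai, Seis and Spadaro \cite{MSS16} constructed flat flows from every bounded set of finite perimeter. They proved that these solve \eqref{eq:VPMCF} in the sense of distributions if the perimeters converge; see also \cite{Ju23}. The same assumption appears for thresholding \cite{LSw17} and for phase fields \cite{LSi18}. The unconditional results \cite{T17,T23,J25,CT25} allow hidden area. Flat flows and suitable distributional solutions starting from a smooth set agree with the classical solution while it exists \cite{JN22,L24}. For their long-time behavior, see \cite{JMPS22,AJJ26,KL26}. We know of no earlier datum for which the existence of a unit-density solution is disproved.

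\medskip

Our proof passes through a very weak notion of solution, defined by comparison with smooth sets. It follows the set-theoretic solutions of \cite{I94,BSo98}, with a rough time-dependent forcing as in \cite{KK20}. Avoidance principles for Brakke flows are known without forcing and with an ambient transport field \cite{I94,HW18,LU25}. For the forcing $\lambda\nu$, the usual test function argument sees only $|\lambda|$, whereas we need the sign. We recover it from the distance function, in the spirit of Soner \cite{So93}, together with Menne's second order rectifiability theorem \cite{M13}. The idea of showing that almost every contact point is a good point of the varifold is borrowed from the stationary theory \cite{Sc04,Sa19}.

\subsection{Notations and the two approximations}\label{subsec:setup}

We write $P(E)$ for the perimeter, $\Lambda(t):=\int_0^t\lambda$, and $F(t)$ for the time slice of a space-time set $F$. The symbols $\nabla^\top$ and $\divt$ denote tangential derivatives. When $d\geq3$, a subset $S$ of $(\R/\Z)^2$ is identified with $S\times(\R/\Z)^{d-2}$, and such sets are called \emph{planar}. Points, discs and circles in Sections \ref{sec:settings}--\ref{sec:multiplier} are understood in this way. When $d=2$ every set is planar. Our initial sets are planar, but solutions are not assumed to be.

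The phase field approximation on the torus is
\begin{equation}\label{eq:AC}
\varepsilon\partial_t\phi^\varepsilon=\varepsilon\Delta\phi^\varepsilon-\varepsilon^{-1}W'(\phi^\varepsilon)+\lambda^\varepsilon(t)\sqrt{2W(\phi^\varepsilon)},\qquad W(r)=\tfrac12(1-r^2)^2.
\end{equation}
Its energy measure is $\mu^\varepsilon_t:=c_W^{-1}\big(\frac\varepsilon2|\nabla\phi^\varepsilon|^2+\varepsilon^{-1}W(\phi^\varepsilon)\big)dx$, where $c_W:=\int_{-1}^1\sqrt{2W}$. A \emph{phase field limit} is a triple $(E,\mu_t,\lambda)$ to which solutions of \eqref{eq:AC} converge in the sense of \cite[Theorem 3]{T23}. This convergence is recalled in Section \ref{sec:proof}.

The minimizing movement scheme of \cite{MSS16} in $\R^2$, with time step $\varepsilon$, sets $E_0:=U_0$ and takes for $E_{k+1}$ a minimizer of
\begin{equation}\label{eq:scheme}
E\mapsto P(E)+\frac1\varepsilon\int_E\operatorname{sd}_{E_k}dx+\frac1{\sqrt\varepsilon}\big||E|-|U_0|\big|.
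\end{equation}
Here $\operatorname{sd}_{E_k}$ is the signed distance, negative in $E_k$. A \emph{flat flow} is an $L^1$ limit of $t\mapsto E_{\lfloor t/\varepsilon\rfloor}$ along a sequence $\varepsilon\to0$.

\subsection{Basic definitions and main results}

Let $U_0\subset\Omega$ be an open set of finite perimeter.

\begin{defn}[Unit-density flow]\label{def:unit}
Let $\lambda\in L^2(0,T)$. Let $E(t)$, $0\leq t<T$, be an $L^1$-continuous family with bounded perimeters, $E(0)=U_0$ and $|E(t)|=|U_0|$. Put $\mu_t:=\|\nabla\chi_{E(t)}\|$. We call $(E,\lambda)$ a unit-density flow if the following hold.
\begin{itemize}
\item[(i)] For a.e.\ $t$, $\mu_t$ has a generalized mean curvature vector $h$, and $h\in L^2(d\mu_tdt)$. With $v:=h+\lambda\nu$, we have $\partial_t\chi_E=(v\cdot\nu)\,d\mu_tdt$ in distributions.
\item[(ii)] There are a set $\mathcal T\ni0$ of full measure in $[0,T)$ and a bounded nondecreasing function $G\geq0$ such that
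\begin{equation}\label{eq:brakke}
e^{-G(t)}\mu_t(\varphi)\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}e^{-G(t)}\int\Big(\partial_t\varphi+\nabla\varphi\cdot v-\frac\varphi2\big(|h|^2+|v|^2\big)\Big)d\mu_tdt
\end{equation}
for all $t_1<t_2$ in $\mathcal T$ and all nonnegative $\varphi\in C^1_c(\Omega\times[0,T))$.
\end{itemize}
\end{defn}

Since $|h|^2+|v|^2=2h\cdot v+\lambda^2$, inequality \eqref{eq:brakke} with $G(t)=\frac12\int_0^t\lambda^2$ is Brakke's inequality for \eqref{eq:VPMCF}. We allow any $G$ in order to cover limits of multipliers that converge only weakly.

\begin{defn}[Barrier solution]\label{def:barrier}
Let $\lambda\in L^2(0,T)$. Consider closed sets $B(t)$, $t\in[s,\tau]\subset[0,T)$, and let $\psi(\cdot,t)$ be the signed distance to $\partial B(t)$, positive inside. We call $B$ a $\lambda$-barrier if $\psi$ is continuous, $\{\psi=0\}$ is compact, $\psi+\Lambda$ is $C^2$ in $x$ and $C^1$ in $t$ near $\{\psi=0\}$, and
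\[
\partial_t(\psi+\Lambda)<\Delta\psi\qquad\text{on }\{\psi=0\}.
\]
A relatively closed set $F\subset\Omega\times[0,T)$ is a $\lambda$-subflow if, for every $\lambda$-barrier,
\[
B(s)\cap F(s)=\emptyset\quad\Longrightarrow\quad B(t)\cap F(t)=\emptyset\quad\text{for }s\leq t<\tau.
\]
A measurable family $E(t)$ with $|E(t)|=|U_0|$ is a barrier solution with multiplier $\lambda$ if there are a $\lambda$-subflow $F_+$ and a $(-\lambda)$-subflow $F_-$ with $F_+(0)\subset\overline{U_0}$ and $F_-(0)\subset\Omega\setminus U_0$ such that, for each $t$ and up to null sets,
\[
E(t)\subset F_+(t),\qquad\Omega\setminus E(t)\subset F_-(t).
\]
\end{defn}

Thus a barrier solution only has to keep its volume and to respect comparison with smooth sets driven by its own multiplier. It need not satisfy an energy inequality or have finite perimeter.

\begin{theorem}\label{thm:main}
Let $U\subset\Omega$ be a bounded planar open set with smooth nonempty boundary, such that $\overline{O_+}\subset U$ and $\overline{O_-}\cap\overline U=\emptyset$; the obstacles may be empty. Let $\delta>0$. There is a bounded planar open set $U_0$ satisfying the same two conditions on the obstacles, with
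\[
|U_0\triangle U|+|P(U_0)-P(U)|<\delta,\qquad\sup_{x\in\Omega,\ 0<r<1}r^{1-d}\Ha^{d-1}(\partial U_0\cap B_r(x))<\infty,
\]
whose cross-section has smooth boundary away from two points, and for which the following hold.
\begin{itemize}
\item[(A)] There is a pair $(\bar E,\bar\lambda)$, with $\bar\lambda$ bounded, such that:
\begin{itemize}
\item[(A.i)] Every barrier solution starting from $U_0$ coincides with $(\bar E,\bar\lambda)$ on some interval $[0,\tau]$ with $\tau>0$.
\item[(A.ii)] There are times $t_n\downarrow0$ and discs $Q_n$ such that $\bar E(t)\cap Q_n$ is empty on an interval ending at $t_n$ and is a nonempty annulus just after $t_n$. The function $P(\bar E(t))$ jumps upward at each $t_n$.
\end{itemize}
\item[(B)] (Non-existence) There is no $T>0$ for which a unit-density flow starting from $U_0$ exists on $[0,T)$.
\item[(C)] (Phase fields) If $\Omega$ is the torus, every phase field limit starting from $U_0$ satisfies
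\[
\int_0^T\mu_t(\Omega)\,dt>\int_0^TP(E(t))\,dt\qquad\text{for all }T>0.
\]
\item[(D)] (Flat flows) If $\Omega=\R^2$, every flat flow starting from $U_0$ coincides with $\bar E$ for small times. For every $T>0$, the convergence $\int_0^TP(E_{\lfloor t/\varepsilon\rfloor})\,dt\to\int_0^TP(E(t))\,dt$ fails along every sequence defining a flat flow.
\end{itemize}
\end{theorem}

\begin{remark}
Part (B) also holds when the obstacles act on the flow through a forcing term, as in \cite{J25}. In Definition \ref{def:unit}, let $v=h+g\nu$, where $g=\lambda(t)$ off $\overline O$ and $\sup_x|g(x,\cdot)|\in L^2(0,T)$. Lemma \ref{lem:balls} applies with $\sup_x|g|$ in place of $|\lambda|$. It keeps the boundary away from $\overline O$ for a short time, and during that time the flow satisfies Definition \ref{def:unit} as stated.
\end{remark}

\begin{remark}
The existence theorem for flat flows in the arXiv version of \cite{MSS16} includes the assertion that $P(E(t))\leq P(E(s))$ whenever $s\leq t$. By (A.ii) and (D), this is false in general. It is true for $s=0$, which is the form quoted in \cite{JMPS22}.
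\end{remark}

\begin{remark}
The theorem has the following limits. The family $\bar E$ does solve \eqref{eq:VPMCF} in distributions, so we do not exclude distributional solutions that are allowed to create boundary in an empty region. For $d\geq3$ our data are cylinders in the torus. Finally, $U_0$ has infinitely many components, and we do not know whether a flow with smooth initial data can reach a state from which it has no unit-density continuation.
\end{remark}

\section{Settings}\label{sec:settings}

In this section we construct $U_0$ and $(\bar E,\bar\lambda)$.

\subsection{Circles driven by an $L^2$ forcing}

Let $\|\lambda\|_{L^2(0,\infty)}<\frac14$. A \emph{circle of sign} $\sigma\in\{\pm1\}$ has a fixed center and a radius solving
\begin{equation}\label{eq:circle}
\dot r=-\frac1r+\sigma\lambda.
\end{equation}
The sign is $+1$ when the evolving set lies inside the circle. The time $T_r$ at which $r$ reaches $0$ is the \emph{lifetime}, and we set $r=0$ afterwards. Since $|2\lambda r|\leq1+\lambda^2r^2$, we have $-3-\lambda^2r^2\leq\frac d{dt}r^2\leq-1+\lambda^2r^2$. By Gronwall's inequality,
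\begin{equation}\label{eq:life}
\tfrac12(T_r-t)\leq r(t)^2\leq4(T_r-t)\quad\text{for }t\leq T_r,\qquad r(t)\leq1.1\,r(s)\quad\text{for }s\leq t.
\end{equation}
In particular, $r$ and $T_r$ depend continuously on $r(0)$ and on $\Lambda$ in the uniform norm.

Let $\bar\lambda$ be a second forcing with $\|\bar\lambda\|_{L^2}<\frac14$ and $|\bar\lambda|\leq M$. Let $\bar r$ be the circle it drives, with the same sign and the same initial radius $r_0$. Put
\begin{equation}\label{eq:DI}
D:=\Lambda-\bar\Lambda,\qquad I(t):=\int_0^t|D|\,ds,\qquad e:=\sigma(r-\bar r)-D.
\end{equation}
Up to the time $T_*:=\min\{T_r,T_{\bar r}\}$,
\begin{equation}\label{eq:e}
\dot e=\frac{e+D}{r\bar r},\qquad e(0)=0.
\end{equation}
The next estimates remain valid after the circles have disappeared.

\begin{lemma}\label{lem:circles}
There is an absolute constant $C$ such that, for all $t\geq0$ and with $t':=\min\{t,T_*\}$,
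\begin{align}
\int_0^t|r-\bar r|\,ds&\leq CI(t),\label{eq:L1}\\
|r(t)^2-\bar r(t)^2|&\leq C\Big(r_0|D(t')|+\int_0^{t'}\frac{|D|}r\,ds+MI(t)\Big).\label{eq:pointwise}
\end{align}
\end{lemma}

\begin{proof}
For $t<T_*$, equations \eqref{eq:circle} and \eqref{eq:e} give
\[
\frac d{dt}\big(r\bar r|e|\big)\leq|e|+|D|+\Big(-\frac{\bar r}r-\frac r{\bar r}+|\lambda|\bar r+|\bar\lambda|r\Big)|e|.
\]
We use $|\lambda|\bar r\leq\frac{\bar r}{4r}+\lambda^2r\bar r$, the analogous bound for $|\bar\lambda|r$, and $\frac{\bar r}r+\frac r{\bar r}\geq2$. The result is
\[
\frac d{dt}\big(r\bar r|e|\big)\leq|D|-\tfrac12|e|+(\lambda^2+\bar\lambda^2)\,r\bar r|e|.
\]
Hence $\int_0^{t'}|e|\leq3I(t')$, which proves \eqref{eq:L1} for $t\leq T_*$.

Let $T_*+\ell$ be the longer of the two lifetimes. By \eqref{eq:life}, $T_*\geq\ell/8$ and $\int_{T_*}^\infty|r-\bar r|\leq2\ell^{3/2}$. On $[T_*-\ell/32,T_*]$, one radius is at most $\sqrt{\ell/8}$ and the other is at least $\sqrt{\ell/2}$. So $\ell^{3/2}\leq C\int_0^{T_*}|r-\bar r|$, and \eqref{eq:L1} holds for all $t$.

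For \eqref{eq:pointwise}, put $\tilde r:=r-\sigma D=\bar r+\sigma e$. For $t<T_*$,
\[
\frac d{dt}(\tilde r^2-\bar r^2)=\frac{2\sigma D}r+2\bar\lambda e.
\]
Also $|D|\leq\frac12\sqrt t\leq r_0$ there, so $|r^2-\tilde r^2|\leq Cr_0|D|$. This gives \eqref{eq:pointwise} for $t\leq T_*$. The second inequality in \eqref{eq:life} extends it to later times.
\end{proof}

\subsection{The smooth part}

The total curvature of the planar curve $\partial U$ is an integer multiple of $2\pi$. By adding or removing finitely many very small discs away from $\overline O$, we may assume that it is zero. Put $M:=4\pi/P(U)$. Fix points $p_{\rm in}\in U$ and $p_{\rm out}\notin\overline U$, close enough to $\partial U$ to avoid $\overline O$.

For small $T_0>0$ and every measurable $\lambda$ with $|\lambda|\leq M$, the motion with normal speed $\lambda-\kappa$ starting from $U$ has a unique solution $U_\lambda(t)$ on $[0,T_0]$. Here $\kappa$ is the curvature. The solution is smooth in space and Lipschitz in time, with uniform bounds, and it depends continuously on $\Lambda$ in the uniform norm. Indeed, for smooth $\lambda$, the standard bounds on $\kappa$ and its arclength derivatives come from $\partial_t\kappa=\kappa_{ss}+\kappa^2(\kappa-\lambda)$ and depend only on $U$ and $M$. Existence follows by approximation, uniqueness by the maximum principle, and continuous dependence by compactness.

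We take $T_0$ so small that $M\sqrt{T_0}<\frac14$, that $\frac12P(U)\leq P(U_\lambda(t))\leq2P(U)$, and that $\partial U_\lambda(t)$ stays away from fixed discs around $p_{\rm in}$ and $p_{\rm out}$. Forcings are extended by zero. The total curvature remains zero, so
\begin{equation}\label{eq:area}
\frac d{dt}|U_\lambda(t)|=\lambda(t)P(U_\lambda(t)).
\end{equation}

\subsection{Clocks and shells}

Let $\rho_1>0$ be small and $\rho_{n+1}:=\rho_n^3$. Until the end of Section \ref{sec:multiplier}, the constants $c,C>0$ may depend on the choices made so far, but not on $\rho_1$, on $n$, or on the solution under consideration. We decrease $\rho_1$ finitely many times in terms of these constants and $\delta$.

\emph{Stage $n$} consists of five \emph{cells} $Q_{n,j}$, $1\leq j\leq5$. These are the closed discs of radius $5\rho_n$ centered at $p+(12j\rho_n,0)$, where $p=p_{\rm in}$ for $j=2,3$ and $p=p_{\rm out}$ for $j=1,4,5$. All cells are pairwise disjoint. Given $|\lambda|\leq M$, we place in them the following concentric circles.
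\begin{itemize}
\item For $j\leq4$, the cell $Q_{n,j}$ contains a \emph{clock}, a circle of initial radius $\sqrt{2j}\,\rho_n$. The signs of the four clocks are $+,-,-,+$.
\item The cell $Q_n:=Q_{n,5}$ contains a \emph{shell}. It consists of a circle $a_n$ of sign $-$ and a circle $b_n$ of sign $+$, determined by
\begin{equation}\label{eq:tuning}
a_n\big(\tfrac52\rho_n^2\big)=b_n\big(\tfrac52\rho_n^2\big)=3\rho_n.
\end{equation}
\end{itemize}
All these circles satisfy $\frac d{dt}r^2=-2+O(\rho_n)$. So the $j$th clock has lifetime $(j+O(\rho_n))\rho_n^2$. The two circles of the shell have initial radius less than $4\rho_n$ and lifetime $(7+O(\rho_n))\rho_n^2$.

Enumerate all circles as $r_i$, with signs $\sigma_i$. For $t>0$ define
\[
N_\lambda(t):=\sum_{r_i(t)>0}\sigma_i,\qquad L_\lambda(t):=P(U_\lambda(t))+2\pi\sum_ir_i(t).
\]
Stage $n$ contributes $-1$, $0$ or $1$ to $N_\lambda(t)$, and it contributes $0$ unless $\frac12\rho_n^2\leq t\leq8\rho_n^2$. These intervals are disjoint, so $|N_\lambda|\leq1$. Therefore $\lambda\mapsto2\pi N_\lambda/L_\lambda$ maps the set $\{\lambda\in L^\infty(0,T_0):|\lambda|\leq M\}$ into itself. The map is weak-$*$ continuous, because the radii, the lifetimes and $P(U_\lambda(t))$ depend continuously on $\Lambda$. The Schauder--Tychonoff theorem gives a fixed point
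\begin{equation}\label{eq:fixed}
\bar\lambda=2\pi N_{\bar\lambda}/L_{\bar\lambda}.
\end{equation}

Objects associated with $\bar\lambda$ carry a bar, and $\bar U:=U_{\bar\lambda}$. We obtain $\bar E(t)$ from $\bar U(t)$ by removing the closure of the union of the discs bounded by negative clocks, adding the open discs bounded by positive clocks, and adding the open annuli with radii $\bar a_n(t)$ and $\bar b_n(t)$. Finally,
\[
U_0:=\bar E(0).
\]
The circles have total length $O(\rho_1)$. A ball of radius $r$ meets boundedly many cells with $\rho_n>r$, and the stages with $\rho_n\leq r$ have total length $O(r)$. So $U_0$ has the properties listed before (A) in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:reference}
Let $T_{n,j}$ be the lifetime of the $j$th clock of stage $n$ under $\bar\lambda$. Then $\bar a_n\leq\bar b_n$ at all times. Up to the lifetime of $\bar a_n$, equality holds exactly on $[T_{n,2},T_{n,3}]$, and
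\begin{equation}\label{eq:width}
\bar b_n-\bar a_n\geq c\rho_n^2\qquad\text{on }[0,T_{n,1}].
\end{equation}
Moreover, $|\bar E(t)|=|\bar U(t)|+\pi\sum_i\sigma_i\bar r_i(t)^2$ is constant, and (A.ii) holds with $t_n:=T_{n,3}$.
\end{proposition}

\begin{proof}
By \eqref{eq:fixed} and the order in which the clocks vanish,
\[
\bar\lambda\leq-c\ \text{ on }(T_{n,1},T_{n,2}),\qquad\bar\lambda=0\ \text{ on }(T_{n,2},T_{n,3}),\qquad\bar\lambda\geq c\ \text{ on }(T_{n,3},T_{n,4}).
\]
Also $\bar\lambda=0$ on $(8\rho_{n+1}^2,T_{n,1})$, and from $T_{n,4}$ until a circle of the shell vanishes. The width $w:=\bar b_n-\bar a_n$ solves $\dot w=w/(\bar a_n\bar b_n)+2\bar\lambda$. By \eqref{eq:tuning} it vanishes on $[T_{n,2},T_{n,3}]$, and it then increases strictly until $\bar a_n$ vanishes. For $t<T_{n,2}$,
\[
w(t)=-2\int_t^{T_{n,2}}\bar\lambda(s)\exp\Big(-\int_t^s\frac1{\bar a_n\bar b_n}\Big)ds.
\]
The exponential lies in $[c,1]$, and times before $T_{n,1}$ contribute only $O(\rho_{n+1}^2)$. This gives $w>0$ and \eqref{eq:width}.

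By \eqref{eq:circle} and \eqref{eq:area}, $\frac d{dt}|\bar E(t)|=\bar\lambda L_{\bar\lambda}-2\pi N_{\bar\lambda}=0$ for a.e.\ $t>0$, and the volume is continuous at $t=0$. Finally, $L_{\bar\lambda}$ is continuous, while $P(\bar E(t))$ equals $L_{\bar\lambda}-4\pi\bar b_n$ on $[T_{n,2},T_{n,3}]$ and equals $L_{\bar\lambda}$ just afterwards.
\end{proof}

\section{Barriers for the initial set}\label{sec:barriers}

Barriers are smooth, so we first extend the comparison past the disappearance of a disc.

\begin{lemma}\label{lem:vanishing}
Let $\|\lambda\|_{L^2}<\frac14$, let $F$ be a $\lambda$-subflow, and let $B$ be a planar $\lambda$-barrier on $[0,\tau]$. Let $Z_1(t),\dots,Z_k(t)$ be the closed discs bounded by circles of sign $+$; each is a point at its lifetime and is empty afterwards. Assume that they are disjoint and lie in the interior of $B(t)$ for all $t\leq\tau$. If
\[
F(t)\cap B(t)\subset Z_1(t)\cup\dots\cup Z_k(t)
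\]
holds for $t=0$, then it holds for all $t<\tau$.
\end{lemma}

\begin{proof}
Increase the initial radii and the forcing of the discs by a small $\eta>0$. Removing the enlarged open discs from $B$ gives a $\lambda$-barrier, as long as their radii are positive.

Suppose that one radius reaches a small value $\varrho$ at time $s$. During $[s,s+16\varrho^2]$, replace that disc by one of radius $R(t):=2\varrho+\Lambda(t)-\Lambda(s)\in[\varrho,3\varrho]$ whose center moves along a line with speed $1/(4\varrho)$. This again gives a barrier, since on the new circle
\[
\partial_t(\psi+\Lambda)\leq\frac1{4\varrho}<\frac1R=\Delta\psi.
\]
We may move the center in either of two opposite directions. Shortly before the end of the interval the two resulting discs are disjoint, and near them $F$ is contained in both. So $F$ is empty there, and we continue with this disc omitted. We do this for each disc, and then let $\varrho\to0$ and $\eta\to0$.
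\end{proof}

From here to the end of Section \ref{sec:multiplier}, $(E,\lambda)$ is a barrier solution starting from $U_0$ on $[0,T)$. We shorten the interval so that $T\leq\min\{T_0,\rho_1\}$ and $\|\lambda\|_{L^2(0,T)}<\frac14$, and extend $\lambda$ by zero. Now $r_i$, $a_n$ and $b_n$ denote the solutions of \eqref{eq:circle} for this $\lambda$ with the same \emph{initial} radii as $\bar r_i$, $\bar a_n$ and $\bar b_n$. By \eqref{eq:life} they stay in their cells. We use $D$ and $I$ from \eqref{eq:DI}, and let $\bar\psi(\cdot,t)$ be the signed distance to $\partial\bar U(t)$, positive outside.

We say that shell $n$ has \emph{collapsed by time $t$} if $a_n(s)=b_n(s)$ for some $s\leq\min\{t,T_{a_n}\}$.

\begin{proposition}\label{prop:sandwich}
After shortening $[0,T)$ once more, the following hold for $0<t<T$, up to null sets.
\begin{itemize}
\item[(i)] Outside the cells, $\{\bar\psi<D-CI\}\subset E(t)\subset\{\bar\psi\leq D+CI\}$.
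\item[(ii)] In the cell of a clock $r_i$, the set $E(t)$ is the disc of radius $r_i(t)$ if $\sigma_i=1$, and its complement if $\sigma_i=-1$.
\item[(iii)] With $x_n$ the center of $Q_n$, we have $E(t)\cap Q_n\subset\{a_n(t)\leq|x-x_n|\leq b_n(t)\}$. Equality holds if shell $n$ has not collapsed by time $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Near $\partial\bar U(t)$ we have $\partial_t(\bar\psi+\bar\Lambda)=\kappa$ and $\Delta\bar\psi=\kappa/(1+\bar\psi\kappa)$, with $\kappa$ evaluated at the nearest point. The two differ by at most $C|\bar\psi|$. Let $\dot g=C(|D|+g)+\eta$ with $g(0)=\eta>0$. If $T$ and $\eta$ are small, then $\{\bar\psi\geq D+g\}$ is a $\lambda$-barrier containing the cells near $p_{\rm out}$. Likewise $\{\bar\psi\leq D-g\}$ is a $(-\lambda)$-barrier containing the cells near $p_{\rm in}$. Note that $g\leq C(I+\eta)$.

Fix $t$. Apply Lemma \ref{lem:vanishing} to $F_+$ and the first barrier. As discs, take those bounded by the positive circles of the stages $n\leq n_0$, and one more of initial radius $65\rho_{n_0+1}$ centered at $p_{\rm out}$. The extra disc initially covers all remaining cells near $p_{\rm out}$. For large $n_0$, it vanishes before time $t$, as do all circles of the stages $n>n_0$. Argue in the same way for $F_-$, with the second barrier and the negative clocks. Letting $\eta\to0$ gives (i), one inclusion in (ii), and the outer bound in (iii).

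A disc with $\dot R=-1/R\mp\lambda-\eta$ is a $(\pm\lambda)$-barrier. Hence $F_+$ avoids the open discs bounded by the negative circles, and $F_-$ avoids those bounded by the positive clocks. This completes (ii) and the inclusion in (iii).

Finally, suppose that shell $n$ has not collapsed by time $t$ and that $b_n(t)>0$. Apply Lemma \ref{lem:vanishing} to $F_-$, taking for $B$ a slightly smaller disc than the one of radius $b_n$, and for $Z_1$ the disc of radius $a_n$. This gives equality in (iii).
\end{proof}

\section{An estimate of the multiplier}\label{sec:multiplier}

The comparison leaves $E(t)$ undetermined in a shell that has collapsed. We now show that the volume constraint removes this freedom for small times.

\begin{proposition}\label{prop:rigidity}
There is $\tau>0$ such that $\lambda=\bar\lambda$ a.e.\ on $(0,\tau)$, and $E(t)=\bar E(t)$ up to null sets for $t\leq\tau$.
\end{proposition}

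\begin{proof}
Define
\[
q_n:=\pi(b_n^2-a_n^2)-|E(t)\cap Q_n|,\qquad q:=\sum_nq_n,\qquad S:=\sum_i|r_i^2-\bar r_i^2|.
\]
By Proposition \ref{prop:sandwich}(iii), $q_n=0$ if shell $n$ has not collapsed, and also if both of its circles have vanished. In all cases $q_n\geq-\pi(a_n^2-b_n^2)_+$. Since $\bar a_n\leq\bar b_n$, it follows that $q\geq-\pi S$.

The total curvature of $\partial\bar U(t)$ is zero, so $|\{\bar\psi<z\}|=|\bar U(t)|+zP(\bar U(t))$ for small $|z|$. The identity $|E(t)|=|\bar E(t)|$ and Proposition \ref{prop:sandwich} therefore give
\begin{equation}\label{eq:volume}
\big|P(\bar U(t))D(t)-q(t)\big|\leq C\big(S(t)+I(t)\big).
\end{equation}
By \eqref{eq:L1}, the bound $\sum_ir_i(0)\leq C\rho_1$ and $T\leq\rho_1$,
\begin{equation}\label{eq:S}
\int_0^t(S+I)\,ds\leq C\rho_1I(t).
\end{equation}
Combining these with $q\geq-\pi S$, we see that the negative part $D^-$ is small on average:
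\begin{equation}\label{eq:sign}
\int_0^tD^-\,ds\leq C\rho_1I(t)\leq\tfrac18I(t)\qquad\text{for }t<T.
\end{equation}

Suppose, for a contradiction, that $I(t)>0$ for all $t>0$. Put $\tau_n:=32\rho_{n+1}^2$. By \eqref{eq:life}, all circles of the stages $m>n$ have vanished by time $\tau_n$, for both forcings.

\medskip

\emph{Step 1: shell $n$ up to time $\tau_n$.} On $[0,\tau_n]$, the circles of the stages $m\leq n$ keep their initial radii up to a factor $1+O(\rho_n^2)$. Let $e$ be the function \eqref{eq:DI} for either circle of shell $n$. By \eqref{eq:e},
\[
e(t)=\int_0^tk(t,s)D(s)\,ds,\qquad k(t,s):=\frac1{r(s)\bar r(s)}\exp\int_s^t\frac1{r\bar r}\in\Big[\frac1{2r_0^2},\frac2{r_0^2}\Big]
\]
for $t\leq\tau_n$. Since $|D|\leq\sqrt{\tau_n}$, we get $|r-\bar r|\leq C\rho_n^3$ there. By \eqref{eq:width}, shell $n$ has not collapsed by time $\tau_n$. If $\tau_n<T$, then \eqref{eq:sign} also gives
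\begin{equation}\label{eq:margin}
e(\tau_n)\geq c\,\rho_n^{-2}I(\tau_n).
\end{equation}

\emph{Step 2: if $\tau_{n-1}<T$, then shell $n$ never collapses.} Otherwise it first collapses at a time $t_*\in(\tau_n,\tau_{n-1}]$. On $[\tau_n,t_*)$, the shells $m>n$ have vanished, and the shells $m\leq n$ have not collapsed; for $m<n$ this is Step 1. So $q=0$ on that interval.

Let $X:=\max_{[\tau_n,t_*]}|D|$. Apply \eqref{eq:pointwise} to a circle of a stage $m\leq n$, at a time $t\in[\tau_n,t_*]$. We have $t'\geq\tau_n$, and $\int_0^{T_r}r^{-1}\leq C\rho_m$ by \eqref{eq:life}. Also $I(t)\leq I(\tau_n)+32\rho_n^2X$. Splitting the integral in \eqref{eq:pointwise} at $\tau_n$, we obtain
\[
|r(t)^2-\bar r(t)^2|\leq C\rho_mX+C\rho_m^{-1}I(\tau_n).
\]
Summing over $m\leq n$ and using \eqref{eq:volume} gives $X\leq C\rho_1X+C\rho_n^{-1}I(\tau_n)$. Thus
\begin{equation}\label{eq:X}
X\leq C\rho_n^{-1}I(\tau_n).
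\end{equation}

Compare \eqref{eq:margin} with \eqref{eq:X}. Since $I(\tau_n)>0$ and $\rho_n$ is small, both circles of the shell satisfy $e(\tau_n)\geq X+\gamma$ for some $\gamma>0$. By \eqref{eq:e}, $e$ then increases, and so
\[
\sigma(r-\bar r)=e+D\geq\gamma\qquad\text{on }[\tau_n,\min\{t_*,T_r,T_{\bar r}\}].
\]
For the inner circle, this shows that $\bar a_n$ cannot vanish first. As $t_*\leq T_{a_n}$, we get $\bar a_n(t_*)\geq a_n(t_*)+\gamma$. In particular $\bar b_n(t_*)>0$. For the outer circle, it shows that $b_n$ cannot vanish first, and so $b_n(t_*)\geq\bar b_n(t_*)+\gamma$. Altogether,
\[
a_n(t_*)<\bar a_n(t_*)\leq\bar b_n(t_*)<b_n(t_*),
\]
contrary to the choice of $t_*$.

\medskip

\emph{Step 3: conclusion.} Choose $n_0$ with $\tau_{n_0}<T$. By Steps 1 and 2, no shell has collapsed by time $\tau_{n_0}$. So $q=0$ on $(0,\tau_{n_0})$, and \eqref{eq:volume} and \eqref{eq:S} give $I(\tau_{n_0})\leq C\rho_1I(\tau_{n_0})$. This contradicts $I(\tau_{n_0})>0$.

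Hence $D=0$ on some interval $[0,\tau]$. There $r_i=\bar r_i$, so every $q_n$ is nonnegative, while \eqref{eq:volume} gives $q=0$. Thus every $q_n$ vanishes, and Proposition \ref{prop:sandwich} yields $E(t)=\bar E(t)$.
\end{proof}

\section{The avoidance principle for unit-density flows}\label{sec:avoidance}

The result of this section holds for any open $U_0$ of finite, positive perimeter.

\begin{theorem}\label{thm:avoidance}
Every unit-density flow is a barrier solution with the same multiplier.
\end{theorem}

Let $(E,\lambda)$ be a unit-density flow, extended periodically to $\R^d$ in the case of the torus. Put $A(t):=\int_0^t|\lambda|$, and let $K$ be the closure of $\bigcup_{t\in\mathcal T}\partial^*E(t)\times\{t\}$ in $\R^d\times[0,T)$. Dropping the last term of \eqref{eq:brakke} and using the definition of $h$, we have
\begin{equation}\label{eq:unsigned}
e^{-G(t)}\mu_t(\varphi)\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}e^{-G(t)}\int\big(\partial_t\varphi+|\lambda||\nabla\varphi|-\divt\nabla\varphi\big)\,d\mu_tdt
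\end{equation}
when $\varphi$ is $C^2$ in $x$. By approximation, $\varphi$ may depend on $t$ through an absolutely continuous parameter.

\subsection{The support of the flow}

The first two lemmas adapt standard arguments from \cite{B78,I94}.

\begin{lemma}\label{lem:balls}
Let $\dot R=-(d-1)/R-|\lambda|$. If the open ball $B_{R(s)}(y)$ misses $K(s)$, then $B_{R(t)}(y)$ misses $K(t)$ for $t\geq s$, as long as $R(t)>0$. Moreover, $K(0)\subset\partial U_0$.
\end{lemma}

\begin{proof}
For $\varphi=(R(t)^2-|x-y|^2)_+^3$, the integrand in \eqref{eq:unsigned} is nonpositive. Since $K$ is closed, a slightly smaller ball misses $K(t_1)$ for some $t_1\in\mathcal T$ near $s$, and the first claim follows. For the second, take $t_1=0$ and a ball that misses $\partial U_0$.
\end{proof}

\begin{lemma}\label{lem:support}
For a.e.\ $t$, $\Ha^{d-1}(K(t)\setminus\partial^*E(t))=0$.
\end{lemma}

\begin{proof}
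The vectors $h$ and $v$ are normal, by Brakke's perpendicularity theorem \cite{B78}. Add the identity $\int(\divt\nabla\varphi+\nabla\varphi\cdot h)\,d\mu_t=0$ to \eqref{eq:brakke} and complete the squares in $h$ and $v$. The integrand is then at most
\[
\partial_t\varphi+\divt\nabla\varphi+(\nu\cdot\nabla\varphi)^2/\varphi.
\]
This expression vanishes for Huisken's kernel \cite{H90}, which for a base point $(x,t)$ is
\[
\Phi_{x,t}(y,s):=(4\pi(t-s))^{-\frac{d-1}2}e^{-\frac{|x-y|^2}{4(t-s)}}.
\]
Let $s<t$ lie in $\mathcal T$ and let $x\in\partial^*E(t)$. Use $\Phi_{x,t+\eta}$ as a test function and let $\eta\to0$. As $\mu_t$ has a tangent plane at $x$,
\[
\int\Phi_{x,t}(y,s)\,d\mu_s(y)\geq e^{-\sup G}.
\]
By continuity, this holds for all $(x,t)\in K$ with $t>s$.

Let $Y$ be compact and $s=t-r^2\in\mathcal T$. Sum the last inequality over a maximal $r$-separated subset of $K(t)\cap Y$. If this subset has $k$ points, we find
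\[
kr^{d-1}\leq C\int e^{-\dist(y,Y)^2/(8r^2)}\,d\mu_{t-r^2}(y).
\]
By \eqref{eq:unsigned}, $t\mapsto\mu_t(\varphi)$ has bounded variation on $\mathcal T$ for each nonnegative $\varphi\in C_c^2(\R^d)$. So $t\mapsto\mu_t$ is weakly continuous on $\mathcal T$ outside a countable set. At a time of continuity, letting $r\to0$ gives $\Ha^{d-1}(K(t)\cap Y)\leq C\mu_t(Y)$ for every compact $Y$. The lemma follows.
\end{proof}

\subsection{The distance function}

By Definition \ref{def:unit}(i) and $L^1$-continuity, $\chi_E$ is locally constant off $K$. Let $\mathcal N$ be the relatively open part of the complement of $K$ where $\chi_E=0$. Let $F_+$ be the complement of $\mathcal N$, and put
\[
u(y,t):=\dist(y,F_+(t)).
\]
For $(y,t)\in\mathcal N$, every nearest point lies in $K(t)$. Lemma \ref{lem:balls} applies to $F_+$ as well, because the shrinking balls sweep out a connected set. It gives a modulus of continuity $\omega$ such that
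\begin{equation}\label{eq:modulus}
u(y,t)\geq u(y,s)-\omega(t-s)\qquad\text{for all $y$ and all }s\leq t.
\end{equation}
It also shows that, locally in $\mathcal N$ and for large $C$, the function $u+A(t)+Ct-C|y|^2$ is nondecreasing in $t$. The same function is concave in $y$.

We use Krylov's parabolic version of Alexandrov's theorem \cite[Appendix 2]{Kr87}. It states that a function which is concave in $y$ and monotone in $t$ has, almost everywhere, a Taylor expansion of second order in $y$ and first order in $t$. The coefficients are the densities of the absolutely continuous parts of its distributional derivatives. Hence, at a.e.\ point of $\mathcal N$,
\begin{equation}\label{eq:taylor}
u(y+\xi,t+s)=u+u_ts+\nabla u\cdot\xi+\tfrac12D^2u(\xi,\xi)+o(|\xi|^2+|s|).
\end{equation}
At such a point, $\mathbf n:=\nabla u$ is a unit vector and $x_0:=y-u\mathbf n$ is the unique nearest point. Comparison with $|\cdot-x_0|$ gives $uD^2u\leq\mathrm{Id}-\mathbf n\otimes\mathbf n$. Since $u$ is affine on the segment $[x_0,y]$, we also have $D^2u\,\mathbf n=0$.

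\begin{lemma}\label{lem:rank}
Suppose that \eqref{eq:taylor} holds at $(y,t_0)\in\mathcal N$, that $t_0>0$, and that $A$ is differentiable at $t_0$. Then all eigenvalues of $uD^2u$ at this point are less than $1$.
\end{lemma}

\begin{proof}
Suppose not, and write $u_0:=u(y,t_0)$. Choose coordinates so that $(x_0,t_0)=(0,0)$, $\mathbf n=e_d$ and $u_0D^2u(e_1,e_1)=1$. For $(x,t)\in K$ near the origin and small $\beta$,
\[
|y+\beta e_1-x|^2\geq u(y+\beta e_1,t)^2\geq u_0^2+\beta^2-C|t|-o(\beta^2).
\]
Taking $\beta=kx_1$, with $k$ a large constant, gives
\[
2u_0x_d+2kx_1^2-|x|^2\leq C|t|+o(|x|^2).
\]
Define
\[
\zeta(x,t):=2u_0x_d+2kx_1^2-2|x|^2+C_1t-3u_0\big(A(t)-A(0)\big).
\]
We can fix $C_1$, independently of $k$, so that $\zeta\leq-\frac12|x|^2-|t|$ on $K\cap\{t\leq0\}$ near the origin. We then fix $k$ with $2k>C_1+4d$, and work in a small backward cylinder at the origin whose initial time lies in $\mathcal T$.

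Let $\varphi:=(\zeta+\eta)_+^3$. For small $\eta>0$, it vanishes on $K$ near the parabolic boundary of the cylinder, so after a cutoff it can be used in \eqref{eq:unsigned}. In the cylinder $|\nabla\zeta|\leq3u_0$, and on $K$ we have $\zeta+\eta\leq\eta$. The integrand is therefore at most
\[
3(\zeta+\eta)_+^2\Big(C_1+4(d-1)-4k(1-\nu_1^2)-\frac2\eta|\nabla^\top\zeta|^2\Big).
\]
If $\nu_1^2\leq\frac12$, the bracket is negative by the choice of $k$. Otherwise $|\nabla^\top\zeta|\geq u_0$, and the bracket is negative for small $\eta$. So $\mu_t(\varphi)=0$ for the times of $\mathcal T$ in the cylinder. Hence a fixed ball around $0$ misses $K(t)$ for all $t<0$ close to $0$. By Lemma \ref{lem:balls}, $(0,0)\notin K$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:supersolution}
We have $\partial_tu-\Delta u+\lambda\geq0$ in distributions on $\mathcal N\cap\{t>0\}$.
\end{proposition}

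\begin{proof}
The singular part of $\partial_tu$ is nonnegative, and that of $\Delta u$ is nonpositive. So it is enough to prove the inequality a.e.\ for the coefficients in \eqref{eq:taylor}.

Put $V:=v\cdot\nu=h\cdot\nu+\lambda$. For a.e.\ $t$, $\Ha^{d-1}$-almost every $x_0\in K(t)$ has the following two properties.
\begin{itemize}
\item[(a)] $x_0\in\partial^*E(t)$, and $(x_0,t)$ lies in the reduced boundary of the space-time set $\{\chi_E=1\}$, with outer normal a positive multiple of $(\nu,-V)$.
\item[(b)] There is a $C^2$ hypersurface $\Sigma$, with normal $\nu$ and mean curvature vector $h$ at $x_0$, in which $\Sigma\cap\partial^*E(t)$ has density one at $x_0$.
\end{itemize}
Property (a) follows from Lemma \ref{lem:support} and the identity $\nabla_{x,t}\chi_E=(-\nu,V)\,d\mu_tdt$. Property (b) follows from Menne's theorem \cite[4.8]{M13}: an integral varifold of locally bounded first variation is covered, up to a null set, by countably many $C^2$ submanifolds, and on each of them the two mean curvatures agree almost everywhere.

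By Lemma \ref{lem:rank}, for a.e.\ $t$ the projection $y\mapsto y-u\nabla u$ has approximate differential $\mathrm{Id}-\mathbf n\otimes\mathbf n-uD^2u$ of rank $d-1$ at a.e.\ $y\in\mathcal N(t)$. At each such point, this differential is injective on some coordinate hyperplane. The area formula on the parallel hyperplanes and Fubini's theorem show that the preimage of an $\Ha^{d-1}$-null set is Lebesgue null. So we may assume that the nearest point $x_0$ of $y$ satisfies (a) and (b).

The ball of radius $u(y,t+s)$ around $y$ misses $E(t+s)$. Blowing up at $(x_0,t)$, we see that the half-space $\{(\xi,s):\mathbf n\cdot\xi+u_ts>0\}$ lies in the exterior half-space $\{\nu\cdot\xi-Vs>0\}$ given by (a). Hence
\[
\nu=\mathbf n,\qquad u_t=-V.
\]
Points of $\Sigma$ have the form $x=x_0+\xi+\frac12\mathrm{II}(\xi,\xi)\nu+o(|\xi|^2)$, where $\xi\perp\nu$ and $\operatorname{tr}\mathrm{II}=h\cdot\nu$. If $x\in\Sigma\cap\partial^*E(t)$, then $u(y+x-x_0,t)\leq u(y,t)$. By (b) and \eqref{eq:taylor}, $\mathrm{II}+D^2u\leq0$ on $\nu^\perp$. Taking the trace gives
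\[
\Delta u\leq-h\cdot\nu=\lambda-V=\lambda+u_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avoidance}]
We have $E(t)\subset F_+(t)$ up to a null set, and $F_+(0)\subset\overline{U_0}$ by Lemma \ref{lem:balls}. Let $B$ be a $\lambda$-barrier on $[s,\tau]$ with $B(s)\cap F_+(s)=\emptyset$. Put $m(t):=\sup_{F_+(t)}\psi(\cdot,t)$, and choose $\eta>0$ with $m(s)<-\eta$. By \eqref{eq:modulus}, $m(t_2)\leq m(t_1)+o(1)$ uniformly as $t_2-t_1\downarrow0$. So if $B$ ever meets $F_+$, there is a first time $t_0>s$ with $m(t_0)=-\eta$.

For $t\leq t_0$, the function $z:=u-\psi-\eta$ is nonnegative. It vanishes at some point $(y,t_0)\in\mathcal N$ with $y\in\partial B(t_0)$. By Proposition \ref{prop:supersolution} and the strict barrier inequality, $\partial_tz-\Delta z\geq c>0$ in distributions on a small backward cylinder at $(y,t_0)$. Mollify $z$ and compare it with the solution of $\partial_tw-\Delta w=c$ with zero parabolic boundary values. This gives $z\geq c'>0$ a.e.\ in a smaller backward cylinder at $(y,t_0)$. By \eqref{eq:modulus} and continuity in $y$, we get $z(y,t_0)\geq c'$, a contradiction.

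Thus $F_+$ is a $\lambda$-subflow. The same argument applied to $(\Omega\setminus E,-\lambda)$ produces $F_-$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U_0$ and $(\bar E,\bar\lambda)$ be as in Section \ref{sec:settings}.

\medskip

\textbf{Part (A).} This is the content of Propositions \ref{prop:reference} and \ref{prop:rigidity}.

\medskip

\textbf{Part (B).} By Theorem \ref{thm:avoidance} and (A.i), a unit-density flow would coincide with $\bar E$ on some interval $[0,\tau]$. Choose $n$ with $t_n<\tau$. For $T_{n,2}<t<t_n$, the set $K(t)$ misses $Q_n$. By Lemma \ref{lem:balls}, it misses the concentric disc of radius $4.5\rho_n$ for a short time after $t_n$. But during that time this disc contains the boundary of the reopened annulus. This is a contradiction.

\medskip

\textbf{Part (C).} Put $w^\varepsilon:=\Delta\phi^\varepsilon-\varepsilon^{-2}W'(\phi^\varepsilon)$ and $d\tilde\mu^\varepsilon:=c_W^{-1}\varepsilon|\nabla\phi^\varepsilon|^2dxdt$. Where $\nabla\phi^\varepsilon\neq0$, let
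\[
v^\varepsilon:=-\partial_t\phi^\varepsilon\frac{\nabla\phi^\varepsilon}{|\nabla\phi^\varepsilon|^2},\qquad h^\varepsilon:=-w^\varepsilon\frac{\nabla\phi^\varepsilon}{|\nabla\phi^\varepsilon|^2}.
\]
A phase field limit has the following properties, with $d\mu:=d\mu_tdt$; see \cite{T23} and the summary in \cite[Section 3]{CT25}.
\begin{itemize}
\item $E$ is $L^1$-continuous, has constant volume and starts from $U_0$.
\item $\mu^\varepsilon_t\to\mu_t$ for all $t$, with bounded masses, and $\mu_t\geq\|\nabla\chi_{E(t)}\|$ with equality at $t=0$. For a.e.\ $t$, $\mu_t$ is integral and has a generalized mean curvature vector $h$.
\item $\lambda^\varepsilon\rightharpoonup\lambda$ in $L^2(0,T)$. Moreover, $\tilde\mu^\varepsilon\to\mu$, $h^\varepsilon\tilde\mu^\varepsilon\to h\mu$ and $v^\varepsilon\tilde\mu^\varepsilon\to v\mu$, where $h,v\in L^2(\mu)$ and $v\mu=h\mu+\lambda\nu\|\nabla\chi_{E(t)}\|dt$.
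\end{itemize}
The transport identity $\partial_t\chi_E=(v\cdot\nu)\|\nabla\chi_{E(t)}\|dt$ holds by \cite[Proposition 4.5]{MR08}.

By \eqref{eq:AC},
\[
-\varepsilon w^\varepsilon\partial_t\phi^\varepsilon=-\frac\varepsilon2\big(|w^\varepsilon|^2+|\partial_t\phi^\varepsilon|^2\big)+|\lambda^\varepsilon|^2\frac{W(\phi^\varepsilon)}\varepsilon.
\]
Differentiate $\mu^\varepsilon_t(\varphi)$ and use this identity. With $G^\varepsilon(t):=\int_0^t|\lambda^\varepsilon|^2$, we obtain
\begin{align*}
e^{-G^\varepsilon(t)}\mu^\varepsilon_t(\varphi)\Big|_{t_1}^{t_2}&\leq\int_{t_1}^{t_2}e^{-G^\varepsilon}\mu_t^\varepsilon(\partial_t\varphi)\,dt\\
&\quad+\int_{\Omega\times(t_1,t_2)}e^{-G^\varepsilon}\Big(\nabla\varphi\cdot v^\varepsilon-\frac\varphi2\big(|h^\varepsilon|^2+|v^\varepsilon|^2\big)\Big)d\tilde\mu^\varepsilon.
\end{align*}
By Helly's theorem, a subsequence of $G^\varepsilon$ converges pointwise to a bounded nondecreasing function $G$. Lower semicontinuity of the quadratic terms gives \eqref{eq:brakke} for the limit measures $\mu_t$. If the strict inequality in (C) failed for some $T$, then $\mu_t=\|\nabla\chi_{E(t)}\|$ for a.e.\ $t<T$. Then $(E,\lambda)$ would be a unit-density flow, contrary to (B).

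\medskip

\textbf{Part (D).} We use the following facts from \cite[Section 3]{MSS16}. On a bounded time interval the sets $E_k$ are uniformly bounded, and $|\operatorname{sd}_{E_k}|\leq C\sqrt\varepsilon$ on $E_{k+1}\triangle E_k$. The boundary of $E_{k+1}$ is $C^2$ and satisfies
\[
\operatorname{sd}_{E_k}=\varepsilon(\lambda_{k+1}-\kappa),
\]
where $|\lambda_{k+1}|=\varepsilon^{-1/2}$ whenever $|E_{k+1}|\neq|U_0|$. The step functions $\lambda^\varepsilon$ equal to $\lambda_{k+1}$ on $(k\varepsilon,(k+1)\varepsilon]$ are bounded in $L^2(0,T)$.

Pass to a subsequence with $\lambda^\varepsilon\rightharpoonup\lambda$, so that $\Lambda^\varepsilon\to\Lambda$ uniformly. Let $F_+$ be the set of limit points, as $\varepsilon\to0$, of the pairs $(x,k\varepsilon)$ with $x\in\overline{E_k}$. Define $F_-$ in the same way from the complements. Then $E(t)\subset F_+(t)$ and $\R^2\setminus E(t)\subset F_-(t)$ up to null sets.

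Let $B$ be a $\lambda$-barrier on $[s,\tau]$ with $B(s)\cap F_+(s)=\emptyset$, and put $m_k:=\max_{\overline{E_k}}\psi(\cdot,k\varepsilon)$. Choose $\eta>0$ so that the barrier inequality holds on $\{|\psi|\leq2\eta\}$, and so that, for small $\varepsilon$, $m_k\leq-\eta$ at the first step with $k\varepsilon\geq s$. At every step, $m_{k+1}\leq m_k+o(1)$ uniformly.

Suppose that $m_k<0$ and $-\eta\leq m_{k+1}<0$. Then $m_{k+1}$ is attained at a point $x\in\partial E_{k+1}$. At this point $\kappa\geq\Delta\psi(x,(k+1)\varepsilon)$ and $\operatorname{sd}_{E_k}(x)\geq\psi(x,k\varepsilon)-m_k$. Hence, for small $\varepsilon$,
\[
m_{k+1}-m_k\leq\psi(x,\cdot)\Big|_{k\varepsilon}^{(k+1)\varepsilon}+\varepsilon\lambda_{k+1}-\varepsilon\Delta\psi(x,(k+1)\varepsilon)\leq(\Lambda^\varepsilon-\Lambda)\Big|_{k\varepsilon}^{(k+1)\varepsilon}.
\]
Summing from the last step at which $m_k\leq-\eta$, we obtain by induction that $m_k\leq-\eta+o(1)$ for all $k\varepsilon\leq\tau$. So $F_+$ is a $\lambda$-subflow. The same argument, started at $k=0$ with a small disc outside $\overline{U_0}$, shows that $F_+(0)\subset\overline{U_0}$. The set $F_-$ is treated symmetrically. Thus the flat flow is a barrier solution, and by (A.i) it equals $\bar E$ for small times.

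Finally, suppose that the integrated perimeters converge on $(0,T)$. By lower semicontinuity, $P(E_{\lfloor t/\varepsilon\rfloor})\to P(E(t))$ in $L^1(0,T)$. The quantity $P(E_k)+\varepsilon^{-1/2}\big||E_k|-|U_0|\big|$ is nonincreasing in $k$. By the $L^2$ bound on $\lambda^\varepsilon$, its second term is nonzero for only boundedly many $k\leq T/\varepsilon$. So $P(E(t))$ agrees a.e.\ on $(0,T)$ with a nonincreasing function, contrary to (A.ii).
\end{proof}

\end{document}
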